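\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\subhd}[1]{\par\medskip\refstepcounter{equation}%
\noindent\textbf{\theequation. #1.}\ }

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbf K}
\newcommand{\CP}{\mathbb CP^\infty}
\newcommand{\cH}{\mathcal H}
\newcommand{\ImJ}{\mathrm{Im}J}
\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Map}{Map}

\title[Integral splittings of $K(ku)$ and $K(KU)$]
{Integral splittings of the algebraic $K$-theory of topological $K$-theory}
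\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ausoni and Rognes proved that $K(ku)\to K(\Z)$ is rationally split. We show that a map $X\to K(\Z)$ lifts to $K(ku)$ if and only if twelve times its first Pontryagin class vanishes. The map $K(ku)\to K(\Z)$ has a section after inverting $2$, and $K_n(ku)\to K_n(\Z)$ is split surjective for all $n\ne3$. We deduce that $K_n(KU)\cong K_n(ku)\oplus K_{n-1}(\Z)$ for all $n\geq1$, and show that at no prime do these splittings come from infinite loop maps. The method is to express the fibration $K(A)\to K(\Z)$ in terms of the $J$-homomorphism, for every connective commutative $S$-algebra $A$ with $\pi_0A=\Z$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $ku$ be the connective complex $K$-theory spectrum, and let $KU$ be its periodic version. The algebraic $K$-theory spaces of these $S$-algebras are related to that of the integers by two homotopy fiber sequences
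\[
K(\pi_{ku})\to K(ku)\xrightarrow{\pi}K(\Z)
\qquad\text{and}\qquad
K(ku)\to K(KU)\xrightarrow{\partial}BK(\Z)\,.
\]
The first is induced by the Postnikov section $\pi_{ku}\colon ku\to H\Z$, and defines its left hand term. The second is the localization sequence of Blumberg and Mandell \cite{BM08}. Ausoni and Rognes proved that both are split after rationalization, and that the unit map $w\colon BBU_\otimes\to K(\pi_{ku})$ is a rational equivalence \cite[Thms.~0.1 and~0.2]{AR12}. In the language of $2$-vector bundles, $\pi$ takes a virtual $2$-vector bundle to its dimension bundle, and rationally every dimension bundle occurs.

Our aim is to remove the rationalization from these two splitting theorems. Several partial results are known. The mod $(p,v_1)$ homotopy of $K(ku_p)$ was computed for $p\geq5$ in \cite{AR02} and \cite{Au10}. Ausoni, Dundas and Rognes \cite{ADR08} found that the surjection $K_3(ku)\to K_3(\Z)$ is not split at the prime~$2$. More recently, Devalapurkar and Raksit \cite{DR25} proved that for odd $p$ the analogous sequences for $ku_p$ split after $K(1)$-localization. This does not settle the question for the $K$-groups, since $K(ku_p)$ is not $K(1)$-local in high degrees.

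It turns out that the failure in degree three is caused by a characteristic class, and that this class is the only obstruction. For a map $f\colon X\to K(\Z)$, let $p_1(f)\in H^4(X;\Z)$ be the first Pontryagin class of the virtual vector bundle $X\to K(\Z)\to\Z\times BO$. We write $Y\langle3\rangle$ for the $3$-connected cover of $Y$.

\begin{theorem}\label{main1}
\textup{(a)} Let $X$ be any CW complex. A map $f\colon X\to K(\Z)$ lifts up to homotopy through $\pi\colon K(ku)\to K(\Z)$ if and only if
\[
12\,p_1(f)=0\quad\text{in }H^4(X;\Z)\,.
\]

\textup{(b)} The map $\pi$ has a section after inverting $2$, and also after passing to $3$-connected covers. Hence there are equivalences of spaces
\begin{align*}
K(ku)[\tfrac12]&\simeq K(\Z)[\tfrac12]\times K(\pi_{ku})[\tfrac12]\,,\\
K(ku)\langle3\rangle&\simeq K(\Z)\langle3\rangle\times K(\pi_{ku})\langle3\rangle\,.
\end{align*}

\textup{(c)} The homomorphism $K_n(ku)\to K_n(\Z)$ is surjective for every $n$, and split surjective for every $n\neq3$.
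\end{theorem}

This is obtained by combining Theorem~\ref{lifting}, Lemma~\ref{pontryagin} and Corollary~\ref{split}, which also treat $K(ko)$. For the periodic theories we have the following result. The relevant localization sequence for $KO$ is recorded in \cite{BL14}.

\begin{theorem}\label{main2}
\textup{(a)} For every $n\geq1$ the localization sequences give split short exact sequences
\begin{gather*}
0\to K_n(ku)\to K_n(KU)\to K_{n-1}(\Z)\to0\,,\\
0\to K_n(ko)\to K_n(KO)\to K_{n-1}(\Z)\to0\,.
\end{gather*}

\textup{(b)} After inverting $2$ there is an equivalence of spaces $\Omega K(KU)\simeq\Omega K(ku)\times K(\Z)$, and similarly for $KO$.

\textup{(c)} There is no prime $p$ at which $\pi\colon K(ku)\to K(\Z)$ or $\partial\colon K(KU)\to BK(\Z)$ has a section that is an infinite loop map for the usual additive structures.
\end{theorem}

See Theorems~\ref{periodic} and~\ref{essential}. For part (c) we show that the transfer from $K(\Z)$ to $K(ku)$ is essential as a map of spectra, at each prime. In \cite[Rem.~2.14]{AR12} it was expected to be essential as a map of $K(ku)$-module spectra.

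The rational section in \cite{AR12} comes from the rational equivalence $K(S)\to K(\Z)$. That map is not surjective on homotopy groups, even at odd primes \cite{KR97}, so the sphere spectrum alone cannot supply an integral section. We prove that its defect is accounted for by the $J$-homomorphism. Let $A$ be a connective commutative $S$-algebra with $\pi_0A=\Z$. On $1$-components, the tensor product makes $K(A)_1\to K(\Z)_1$ a principal fibration with fiber $K(\pi_A)_\otimes$.

\begin{theorem}\label{main3}
There is a map $\rho\colon K(\Z)_1\to BBSO$ such that, for every $A$ as above, the fibration $K(A)_1\to K(\Z)_1$ is classified by the composite
\[
K(\Z)_1\xrightarrow{\rho}BBSO\xrightarrow{BJ}BBSL_1(A)\xrightarrow{Bw}BK(\pi_A)_\otimes\,.
\]
\end{theorem}

Thus an orientation of $A$ gives a solution to a lifting problem in algebraic $K$-theory. Theorem~\ref{main1} comes from the Atiyah--Bott--Shapiro orientation of $ku$. In the same way, $K(MSO)\to K(\Z)$ has an integral section, and $K_*(MU)\to K_*(\Z)$ is surjective; see Theorem~\ref{bordism}.

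In Section~1 we reduce Theorem~\ref{main3} to finding a section of a map $K(S)_1/BSO\to K(\Z)_1$, and recall the geometric input, which is due to Waldhausen and Rognes. In Section~2 we construct a section at each odd prime. This builds on the study of the linearization map by Klein--Rognes \cite{KR97}, Madsen--Schlichtkrull \cite{MS00} and Blumberg--Mandell \cite{BM19}, and requires no regularity or Kummer--Vandiver hypothesis. In Section~3 we treat the prime $2$, by means of a rigidity property of B\"okstedt's model for $K(\Z)$. In Section~4 we exclude a phantom obstruction to assembling these sections. Sections~5 and~6 contain the applications to connective and periodic theories, respectively.

\section{Units and the $J$-homomorphism}

\subhd{Multiplicative deloopings}
We write $\K(A)$ for the connective algebraic $K$-theory spectrum of an $S$-algebra $A$, and $K(A)$ for its underlying space. Unless otherwise stated, $A$ is connective and commutative, with $\pi_0A=\Z$. Then $\K(A)$ is a commutative $S$-algebra, and we put
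\[
k(A)=sl_1\K(A)\,.
\]
This is a connected spectrum with underlying space $K(A)_1=BGL_\infty(A)^+$. The Postnikov section $\pi_A\colon A\to H\Z$ gives a natural cofiber sequence
\[
k(\pi_A)\to k(A)\to k(\Z)\xrightarrow{\delta_A}\Sigma k(\pi_A)\,,
\]
with $\Oi k(\pi_A)\simeq K(\pi_A)$. A map $f\colon X\to K(\Z)_1$ lifts to $K(A)_1$ precisely when $\Oi\delta_A\circ f$ is null-homotopic. The other components are identified with the $1$-components by additive translation.

The inclusion of the free modules of rank one gives a natural spectrum map $w\colon\Sigma sl_1(A)\to k(A)$. Since $sl_1(H\Z)$ is contractible, it has a natural lift to $k(\pi_A)$, which we also call $w$. Part (a) of the next lemma is due to Waldhausen \cite{Wa78}.

\begin{lemma}\label{low}
\textup{(a)} Let $n\geq1$, and suppose that $\pi_iA=0$ for $0<i<n$. Then $K(\pi_A)$ is $n$-connected and $w\colon\pi_nA\to K_{n+1}(\pi_A)$ is an isomorphism. The same holds if hypothesis and conclusion are both localized at a prime.

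\textup{(b)} The group $K_4(\pi_{ku})$ is zero.
\end{lemma}

\begin{proof}
Let $\Psi$ be the homotopy fiber of $BGL_\infty(\Z)\to K(\Z)_1$. It is acyclic, and its fundamental group is the Steinberg group $St(\Z)$. Let $F$ be the homotopy fiber of $BGL_\infty(A)\to BGL_\infty(\Z)$. It is simply connected, and for $i\geq1$ the group $\pi_{i+1}F=M(\pi_iA)$ consists of the finite matrices over $\pi_iA$. The homotopy fiber of $BGL_\infty(A)\to K(\Z)_1$ fibers over $\Psi$ with fiber $F$, and maps acyclically to $K(\pi_A)$. We get a spectral sequence
\[
H_s(\Psi;H_tF)\Longrightarrow H_{s+t}K(\pi_A)\,.
\]
For any abelian group $P$, the trace identifies $H_0(St(\Z);M(P))$ with $P$. Since $K(\pi_A)$ is a connected $H$-space, (a) follows from the Hurewicz theorem.

For $A=ku$ we have $H_3F=M(\Z)$ and $H_4F=0$. The group $H_1(St(\Z);M(\Z))$ is the first stable $K$-group of $\Z$, which is $HH_1(\Z)=0$; see \cite{Ka82} and \cite{DM94}. Hence $H_4K(\pi_{ku})=0$. By Whitehead's exact sequence, $K_4(\pi_{ku})$ is then generated by the composite of $\eta$ with a generator of $K_3(\pi_{ku})$. By (a), this composite comes from $\pi_4BBU_\otimes=0$.
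\end{proof}

\subhd{The $J$-homomorphism}\label{Jhom}
Let $J\colon bso\to\Sigma sl_1(S)$ be the spectrum map underlying $BSO\to BSG$, and let $i\colon sl_1(S)\to k(S)$ be induced by the unit of $\K(S)$. Waldhausen \cite[\S3]{Wa82} constructed a homotopy commutative square
\[
\begin{CD}
BSO@>J>>BSG\\
@VVV@VVwV\\
Q(S^0)_1@>i>>K(S)_1\,,
\end{CD}
\]
whose map of horizontal fibers is the Hatcher--Waldhausen map. Rognes \cite{Ro94} proved that this is a square of infinite loop spaces, when the upper row is given the Whitney sum structures and the lower row the multiplicative structures. We use this theorem in the following form: \emph{there is a spectrum map $\gamma\colon bso\to sl_1(S)$ with $i\gamma\simeq wJ$.}

The map $\gamma$ is determined by a theorem of B\"okstedt and Waldhausen \cite{BW87}. We need its spectrum level form, which we deduce from Schlichtkrull's proof \cite{Sc04}.

\begin{proposition}\label{eta}
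The map $\Sigma\gamma$ is homotopic to $J\circ\eta\colon\Sigma bso\to bso\to\Sigma sl_1(S)$.
\end{proposition}

\begin{proof}
The trace map $\K(S)\to THH(S)\simeq S$ is a map of commutative $S$-algebras \cite{BGT14}, so it induces a left inverse $tr$ to $i$. Thus $\gamma\simeq tr\circ w\circ J$, and it suffices to show that the spectrum map $tr\circ w$ is multiplication by $\eta$.

By \cite{Sc04}, the underlying map of spaces is the composite
\[
BG\to\Map(S^1,BG)\simeq B^{cy}G\to G
\]
for $G=SG$, where the first map includes the constant loops and the last is given by multiplication. This identification respects the $E_\infty$ structures. Indeed, for a small $\infty$-category $\mathcal C$ we can map the groupoid of objects of $\mathcal C$ to $Q(B^{cy}\mathcal C_+)$ either through $K$-theory and the trace map, or through the cyclic nerve $B^{cy}\mathcal C$. Both are lax symmetric monoidal transformations. They agree as such, because their source is corepresented by the monoidal unit, and so is the initial lax symmetric monoidal functor. Now take $\mathcal C=BG$.

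The displayed composite is defined for $G=\Oi g$ with $g$ any connective spectrum, and gives a natural spectrum map $\Sigma g\to g$. Source and target preserve colimits, so this map is determined by the case $g=S$, and is multiplication by a class in $\pi_1(S)$. That class is $\eta$ by \cite[Thm.~1.1]{Sc04}.
\end{proof}

\subhd{A universal fibration}
Let $m$ be the cofiber of $wJ\colon bso\to k(S)$, and let $M=\Oi m=K(S)_1/BSO$. The lift of $w$ to $k(\pi_S)$ gives a map of cofiber sequences
\begin{equation}\label{ladder}
\begin{CD}
bso@>>>k(S)@>>>m@>b>>\Sigma bso\\
@VwJVV@|@VV\phi V@VV\Sigma wJV\\
k(\pi_S)@>>>k(S)@>>>k(\Z)@>\delta_S>>\Sigma k(\pi_S)\,.
\end{CD}
\end{equation}
We shall prove that the map of spaces $\phi\colon M\to K(\Z)_1$ has a section up to homotopy. The map $\rho$ of Theorem~\ref{main3} will be the composite of this section with $b$.

\subhd{The image of $J$}\label{imJ}
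Complete at a prime $p$. Let $t=3$ if $p=2$, and otherwise let $t\geq2$ be an integer that generates $(\Z/p^2)^\times$. Let $\ImJ$ be the homotopy fiber of $\psi^t-1\colon BSO\to BSO$. By the Adams conjecture and Sullivan's splitting, $\psi^t-1$ has a lift $\alpha\colon BSO\to G/O$ for which the induced map of fibers over $BSO$,
\[
\bar\alpha\colon\ImJ\to SG\,,
\]
has a left homotopy inverse \cite[Ch.~5]{MM79}. These are maps of based spaces. For odd $p$, let $j$ be the connective cover of $L_{K(1)}S$. In that case $\pi_n\ImJ\to\pi_nS\to\pi_nj$ is an isomorphism for all $n>0$.

\section{Sections at odd primes}

In this section all spectra and all $H$-spaces are completed at $p$. From Subsection~\ref{KZodd} on, $p$ is odd.

\subhd{Maps out of $SU$}\label{SU}
The standard map $\Sigma\CP\to SU$ has a stable retraction \cite{Mi85}. Hence every based map from $\Sigma\CP$ to an infinite loop space extends over $SU$. Let $\cH$ be the Hopf line bundle over $\CP$, and let $x=c_1(\cH)$.

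\begin{lemma}\label{degree}
Let $f\colon SU\to\Oi\Sigma KU$ be a based map, and let $\xi\in\widetilde{KU}{}^0(\CP)$ correspond to its restriction to $\Sigma\CP$. Let $n,n'\geq1$.

\textup{(a)} The degree of $f$ on $\pi_{2n+1}$ is $\pm n!$ times the coefficient of $x^n$ in $\ch(\xi)$.

\textup{(b)} If $f$ is an isomorphism on $\pi_{2n+1}$ and $n'\equiv n\bmod p-1$, then $f$ is an isomorphism on $\pi_{2n'+1}$.
\end{lemma}

\begin{proof}
The primitives in $H_{2n+1}(SU)$ are generated by the image of a generator of $H_{2n+1}(\Sigma\CP)$. By Bott's theorem, a generator of $\pi_{2n+1}SU$ has Hurewicz image $\pm n!$ times this class. Evaluating $\ch(f)$ on it gives (a).

Modulo any given power of $\cH-1$ we can write $\xi$ as a finite sum $\sum a_r\cH^r$ with $a_r\in\Z_p$. By (a), the two degrees in (b) are $\pm\sum a_rr^n$ and $\pm\sum a_rr^{n'}$. The two sums are congruent modulo $p$.
\end{proof}

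\subhd{The $K$-theory of the integers}\label{KZodd}
Let $q=2p-2$, and let $\ell$ and $L$ be the connective and periodic Adams summands. We use the following facts, for which \cite[\S\S2, 3 and 5]{BM19} is a convenient reference. They hold at all odd primes.

(i) By the work of Dwyer--Mitchell \cite{DwM98} and the proven Lichtenbaum--Quillen conjecture,
\[
\K(\Z)\simeq j\vee y_1\vee\dots\vee y_{p-2}\,,
\]
where the unit factors through $j$. Here $y_i$ is the $4$-connected cover of the fiber of a map between two finite wedges of copies of $\Sigma^{2i-1}L$, and $y_1\simeq\Sigma^{2p-1}\ell$.

(ii) By B\"okstedt--Madsen \cite{BoM94},
\[
TC(\Z)\simeq j\vee\Sigma j\vee z_0\vee z_1\vee\dots\vee z_{p-2}\,,
\]
where $z_1\simeq\Sigma^{2p-1}\ell$ and $z_i\simeq\Sigma^{2i-1}\ell$ for $i\ne1$. The restriction of the cyclotomic trace to $y_i$ factors through the summand $z_i$.

(iii) By B\"okstedt--Hsiang--Madsen \cite{BHM93}, $TC(S)\simeq S\vee\Sigma\CP_{-1}$. For $2\leq i\leq p-2$, let $C_i$ be the stable summand of $\Sigma\CP$ with cells in dimensions congruent to $2i-1$ modulo $q$. Then $C_i$ is also a summand of $\Sigma\CP_{-1}$; see \cite{Ro03}.

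(iv) By Dundas \cite{Du97}, $\K(S)$ is the homotopy pullback of $\K(\Z)\to TC(\Z)\leftarrow TC(S)$.

Recall also that $SU\simeq\prod_{i=2}^p\Oi\Sigma^{2i-1}\ell$. The first lemma is a form of the analysis of $TC(S)\to TC(\Z)$ in \cite{KR97} and \cite{MS00}.

\begin{lemma}\label{yi}
For $2\leq i\leq p-2$, the inclusion $\Oi y_i\to K(\Z)$ lifts to $K(S)$.
\end{lemma}

\begin{proof}
No summand in (ii) other than $z_i$ has homotopy in degrees congruent to $2i-1$ modulo $q$. Therefore the composite $C_i\to TC(S)\to TC(\Z)$ factors through a map $g\colon C_i\to z_i$. (There are no $\lim^1$-terms, since the groups involved are compact.) By (iv) and Lemma~\ref{low}(a), the fiber of $TC(S)\to TC(\Z)$ is $(2p-3)$-connected. Thus $\pi_{2i-1}C_i\cong\Z_p$ is a direct summand of $\pi_{2i-1}TC(S)\cong\pi_{2i-1}z_i\cong\Z_p$, and $g$ is an isomorphism on $\pi_{2i-1}$.

Extend the projection $\Sigma\CP\to\Oi C_i$ to a map $s\colon SU\to\Oi C_i$. By the description of the Hurewicz image in the proof of Lemma~\ref{degree}, the degree of $s$ on $\pi_{2i-1}$ is $\pm(i-1)!$, which is a unit. By Lemma~\ref{degree}(b), $\Oi g\circ s$ restricts to an equivalence on the factor $\Oi\Sigma^{2i-1}\ell$ of $SU$. Hence $\Oi g$ has a section, and the inclusion $\Oi z_i\to\Oi TC(\Z)$ lifts to $\Oi TC(S)$. The claim follows from (ii) and (iv).
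\end{proof}

The summand $y_1$ is the one for which we need $M$ in place of $K(S)_1$.

\begin{lemma}\label{y1}
There is a based map $\Oi\Sigma^{2p-1}\ell\to M$ whose composite with $\phi$ is an isomorphism on $\pi_n$ for all $n\equiv1\bmod q$.
\end{lemma}

\begin{proof}
In these degrees $K_n(\Z)=\pi_ny_1$, by (i). Since $p$ is odd, Proposition~\ref{eta} shows that $wJ\colon bso\to k(S)$ is null-homotopic. So $b\colon m\to\Sigma bso$ has a section. Using it and realification, form the composite
\[
h\colon SU\simeq BBU\to BBSO\to M\xrightarrow{\phi}K(\Z)_1\,.
\]
Realification is surjective on $\pi_{2p-1}$. By \eqref{ladder}, the image of
\[
\delta_Sh_*\colon\pi_{2p-1}SU\to K_{2p-2}(\pi_S)
\]
is therefore the image of $wJ$ on $\pi_{2p-2}bso$. Here $J$ maps onto $\pi_{2p-3}S\cong\Z/p$, and $w$ is an isomorphism by Lemma~\ref{low}(a). So $\delta_Sh_*$ maps onto $\Z/p$. Since $K_{2p-1}(\Z)\cong\Z_p$, the map $h$ is an isomorphism on $\pi_{2p-1}$.

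Apply Lemma~\ref{degree}(b) to the composite of $h$ with the projection to $\Oi y_1$. It shows that the restriction of $SU\to M$ to the factor $\Oi\Sigma^{2p-1}\ell$ has the required property.
\end{proof}

\begin{proposition}\label{odd}
After completion at an odd prime, $\phi\colon M\to K(\Z)_1$ has a section.
\end{proposition}

\begin{proof}
We have maps to $M$ from $\ImJ$, by way of $i\bar\alpha$, from $\Oi\Sigma^{2p-1}\ell$, by Lemma~\ref{y1}, and from $\Oi y_i$ for $2\leq i\leq p-2$, by Lemma~\ref{yi} and translation. Multiply them together in the $H$-space $M$. On homotopy groups, the composite
\[
\ImJ\times\Oi\Sigma^{2p-1}\ell\times\prod_{i=2}^{p-2}\Oi y_i\longrightarrow M\xrightarrow{\phi}K(\Z)_1
\]
takes each factor isomorphically onto the corresponding summand in (i). It is therefore an equivalence.
\end{proof}

\section{A section at the prime two}

In this section all spectra and all $H$-spaces are completed at $2$. The connection between $K(\Z)$, $BBSO$ and the Hatcher--Waldhausen map at this prime originates in \cite{Bo84} and \cite{Ro02}.

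\subhd{B\"okstedt's model}\label{JK}
By work of B\"okstedt, Voevodsky and Rognes--Weibel, $\K(\Z)$ is equivalent to the homotopy fiber of
\[
c(\psi^3-1)\colon ko\to bspin\to bsu\,;
\]
see \cite{Bo84}, \cite{RW00} and \cite{Ro02}. Its $K(1)$-localization is thus the fiber $E$ of $c(\psi^3-1)\colon KO\to KU$, and $\K(\Z)\to E$ is an isomorphism on $\pi_n$ for $n=0$ and $n\geq2$.

By the cofiber sequence $\Sigma KO\xrightarrow{\eta}KO\xrightarrow{c}KU$, the spectrum $E$ is also the homotopy pullback of $\eta$ and $\psi^3-1$. The fiber of $\psi^3-1\colon KO\to KO$ is $L_{K(1)}S$, so there is a cofiber sequence
\[
L_{K(1)}S\xrightarrow{\iota}E\to\Sigma KO\,.
\]
On $\pi_3$ it induces the extension $0\to\Z/8\to\Z/16\to\Z/2\to0$. The class $\iota(1)$ generates $\pi_0E\cong\Z_2$. Hence the $K(1)$-localization of the unit $S\to\K(\Z)$ is a multiple of $\iota$ by a $2$-adic unit.

Let $y$ be the homotopy pullback of
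\[
\Sigma bso\xrightarrow{\ \eta\ }bso\xleftarrow{\psi^3-1}bso\,,
\]
and let $Y=\Oi y$. There is a fiber sequence of infinite loop spaces $\ImJ\to Y\to BBSO$, whose first map becomes $\iota$ after $K(1)$-localization of the associated spectra. The Mayer--Vietoris sequence shows that $y$ is connected, that $\ImJ\to Y$ is an isomorphism on $\pi_1$ and $\pi_2$, both of order two, and that $y\to L_{K(1)}y=E$ is an isomorphism on $\pi_n$ for $n\geq2$.

\begin{lemma}\label{rigid}
Let $f\colon Y\to K(\Z)_1$ be any based map whose restriction to $\ImJ$ is homotopic to the composite of $\bar\alpha$ with the unit $SG\to K(\Z)_1$. Then $f$ is an equivalence.
\end{lemma}

\begin{proof}
For $n=1,2,3$ the groups $\pi_n\ImJ$ and $\pi_nS$ both have order $2$, $2$ and $8$, respectively, so the split injection $\bar\alpha_*$ is bijective. The unit $\pi_nS\to K_n(\Z)$ is bijective for $n=1,2$ and injective for $n=3$. An endomorphism of $\Z/16$ that is injective on the subgroup $\Z/8$ is an automorphism. Hence $f$ is an isomorphism on $\pi_n$ for $n\leq3$.

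Next let $\Phi$ be the Bousfield--Kuhn functor from based spaces to $K(1)$-local spectra \cite{Ku08}. It satisfies $\Phi\Oi\simeq L_{K(1)}$, and the mod $2$ homotopy of $\Phi X$ is the $v_1$-periodic mod $2$ homotopy of $X$. Translating the $1$-components to the $0$-components, and rescaling by a $2$-adic unit, we obtain a map of cofiber sequences
\[
\begin{CD}
L_{K(1)}S@>\iota>>E@>>>\Sigma KO\\
@V\Phi\bar\alpha VV@V\Phi fVV@VV\theta V\\
L_{K(1)}S@>\iota>>E@>>>\Sigma KO\,.
\end{CD}
\]
The map $\Phi\bar\alpha$ has a left inverse, and the homotopy groups of $L_{K(1)}S$ are finitely generated over $\Z_2$, so it is an equivalence. As in the first paragraph, $\Phi f$ is then an isomorphism on $\pi_3$, and so is $\theta$. The ring $[KO,KO]=\Z_2[[\psi^3-1]]$ is local, and its action on $\pi_2KO$ is the map to its residue field. Therefore $\theta$ is an equivalence, and so is $\Phi f$.

The universal covers of $Y$ and $K(\Z)_1$ are both equivalent to the $1$-connected cover of $\Oi E$. Their mod $2$ homotopy is thus $v_1$-periodic in high degrees, and $f$ is an isomorphism on mod $2$ homotopy in high degrees. Let $F$ be the homotopy fiber of $f$. It is $2$-connected, and its homotopy groups are finitely generated $\Z_2$-modules. By Nakayama's lemma only finitely many of them are nonzero.

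We finish with an argument of Bousfield's kind; compare \cite[Thm.~4.11]{AHR}. The space $W=K(\Z/2,2)$ is simply connected and $K(1)$-acyclic \cite{AH68}. So $\Map_*(W,Y)$ and $\Map_*(W,K(\Z)_1)$ are contractible, and hence so is $\Map_*(W,F)$. Suppose that $P=\pi_nF$ is the highest nonzero homotopy group. Then $n\geq3$, and there is a Postnikov fibration $K(P,n)\to F\to F'$. The group $\pi_{n-2}\Map_*(W,F')$ vanishes, since $\Sigma^{n-2}W$ is $(n-1)$-connected. It follows that
\[
P/2=H^3(W;P)=\pi_{n-3}\Map_*(W,K(P,n))=0\,.
\]
This forces $P=0$, a contradiction. So $F$ is contractible.
\end{proof}

\begin{proposition}\label{two}
After completion at $2$, the map $\phi\colon M\to K(\Z)_1$ has a section.
\end{proposition}

\begin{proof}
Let $z$ be the cofiber of $\gamma\colon bso\to sl_1(S)$. The homotopy $i\gamma\simeq wJ$ gives a map $z\to m$ that extends $i$. By Proposition~\ref{eta}, $z$ is the fiber of $J\circ\eta$. Since the fiber of $BSO\to BSG$ is $G/O$, this means that
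\[
\Oi z\simeq BBSO\times_{BSO}G/O\,,
\]
where the homotopy pullback is formed along $\eta$. The lift $\alpha$ of $\psi^3-1$ from Subsection~\ref{imJ} now gives a map
\[
Y=BBSO\times_{BSO}BSO\xrightarrow{1\times\alpha}BBSO\times_{BSO}G/O\,,
\]
which restricts to $\bar\alpha\colon\ImJ\to SG$ on the fibers over $BBSO$. By Lemma~\ref{rigid}, the composite $Y\to\Oi z\to M\to K(\Z)_1$ is an equivalence.
\end{proof}

\section{An integral section}

\subhd{Chern characters}
We now drop the implicit completions, and write $X=K(\Z)_1$. By theorems of Quillen and Borel \cite{Bor74}, $X$ has finite type, and $\pi_nX$ has rank one for $n\in N=\{5,9,13,\dots\}$ and rank zero otherwise.

Let $e$ be the fiber of $\phi\colon m\to k(\Z)$. By \eqref{ladder} it is also the fiber of $\Sigma wJ\colon\Sigma bso\to\Sigma k(\pi_S)$. The homotopy groups of $k(\pi_S)$ are finite, by \cite{Wa78} and \cite{Dw80}. So $e$ is of finite type, and $e\to\Sigma bso$ is a rational equivalence. Choosing generators of $\pi_n\Sigma bso$, we identify $e_\Q$ with $\prod_{n\in N}\Sigma^nH\Q$. For the $p$-completion $e_p$ of $e$ we obtain character maps
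\[
\ch_n\colon e_p^0(X)\to H^n(X;\Q_p)\,,\qquad n\in N\,.
\]
Let $U_{n,p}$ be the $\Z_p$-module of values $\ch_n(u)$ on classes $u$ with $\ch_r(u)=0$ for all $r<n$. Define $V_{n,p}\subset H^n(X;\Q_p)$ in the same way, using the usual Chern character on $KU_p^1(X)$.

Call a family of $\Z_p$-submodules of $H^n(X;\Q_p)$, one for each prime $p$, \emph{large} if each one spans $H^n(X;\Q_p)$ and all but finitely many contain the image of $H^n(X;\Z_p)$.

\begin{lemma}\label{V}
For each $n\in N$ the family $(V_{n,p})_p$ is large.
\end{lemma}

\begin{proof}
Let $r\in N$. For each $p$ there is a spectrum map $\K(\Z)\to\Sigma KU_p$ that is nonzero on $\pi_r$, and for odd $p$ it can be chosen to have degree a $p$-adic unit there. For $p=2$, use the composite $\K(\Z)\to E\to\Sigma KO_2\to\Sigma KU_2$ of Subsection~\ref{JK}. For odd $p$, fact (i) of Subsection~\ref{KZodd} presents $K_r(\Z)\otimes\Z_p$ as the kernel of a homomorphism between finitely generated free $\Z_p$-modules. It is therefore a direct summand in $\pi_r$ of the first of the two wedges mentioned there, and a suitable linear combination of the projections gives the desired map.

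Let $R$ be the image of the Chern character from $KU_p^0(X)\oplus KU_p^1(X)$ to the truncated algebra $H^{\leq n}(X;\Q_p)$. It is a $\Z_p$-subalgebra, and its even and odd parts are stable under the Adams operation $\psi^t$. On either part, $\psi^t$ acts in successive degrees by successive powers of $t$. The projections to the homogeneous components are thus polynomials in $\psi^t$ over $\Q_p$, and over $\Z_p$ when $p>n+1$. So $R\otimes\Q$ is a graded subalgebra, and for $p>n+1$ so is $R$.

Let $P$ be the product of the spheres $S^r$ for $r\in N$ with $r\leq n$. Map $P$ to the $H$-space $X$ using generators of the groups $\pi_rX$ modulo torsion. This identifies $H^{\leq n}(X;\Q_p)$ with $H^{\leq n}(P;\Q_p)$, and for almost all $p$ it identifies $H^{\leq n}(X;\Z_p)$ with $H^{\leq n}(P;\Z_p)$. By the first two paragraphs, $R\otimes\Q$ contains, for each $r$, a class of degree $r$ that is nonzero on $S^r$. Such classes generate, so $R\otimes\Q$ is the whole algebra. For $p>n+1$ these classes can be chosen in $R$, with unit value on $S^r$. They lie in $H^{\leq n}(P;\Z_p)$, since the Chern character is integral on a product of spheres, and they generate this $\Z_p$-algebra. As $V_{n,p}=R\cap H^n(X;\Q_p)$, the lemma follows.
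\end{proof}

\begin{lemma}\label{U}
For each $n\in N$ the family $(U_{n,p})_p$ is large.
\end{lemma}

\begin{proof}
The $t$-th power map is a $p$-local fiber homotopy equivalence from the circle bundle of $\cH$ to that of $\cH^t$. So the realification of $\cH^t-\cH$ is annihilated $p$-locally by $J$, and its suspension $\Sigma\CP\to\Oi\Sigma bso_p$ lifts to $\Oi e_p$. By Subsection~\ref{SU} the lift extends to a map $\sigma_p\colon SU_p\to\Oi e_p$.

Write $n=2r+1$, with $r$ even. The complexification of our bundle is $\cH^t+\cH^{-t}-\cH-\cH^{-1}$. By Lemma~\ref{degree}(a), the degree $d$ of the composite $SU_p\to\Oi e_p\to BBSO_p$ on $\pi_n$ is $\pm(t^r-1)$ or $\pm2(t^r-1)$. It is nonzero, and it is a unit for $p>r+1$.

The rational cohomology of $SU$ is exterior on the components $x_3,x_5,\dots$ of the universal Chern character, and $\ch_n(\sigma_p)\equiv\pm d\,x_n$ modulo decomposables. Since $H^1(X;\Z_p)=0$, every class in $KU_p^1(X)$ is represented by a map $g\colon X\to SU_p$. If the Chern character of $g$ vanishes below degree $n$, then so does the character of $\sigma_pg$, and $\ch_n(\sigma_pg)=\pm d\ch_n(g)$. Hence $d\,V_{n,p}\subset U_{n,p}$, and Lemma~\ref{V} applies.
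\end{proof}

\begin{theorem}\label{section}
\textup{(a)} The map $\phi\colon M\to K(\Z)_1$ has a section $s$, up to homotopy.

\textup{(b)} Let $\rho=\Oi b\circ s$, and let $J_A\colon bso\to\Sigma sl_1(A)$ be the composite of $J$ with the map induced by the unit of $A$. Then
\[
\Oi\delta_A\simeq\Oi\Sigma(wJ_A)\circ\rho\,.
\]
\end{theorem}

\begin{proof}
(a) The obstruction to a section is a class in $e^1(X)$. Let $\hat e=\prod_pe_p$. By Propositions~\ref{odd} and~\ref{two}, the obstruction maps to zero in $\hat e^1(X)$. In view of the exact sequence
\[
\hat e^0(X)\to(\hat e/e)^0(X)\to e^1(X)\to\hat e^1(X)\,,
\]
it suffices to show that the first map is surjective. Let $\A=\hat\Z\otimes\Q$ be the ring of finite ad\`eles. The spectrum $\hat e/e$ is rational, and the map in question is the character
\[
\ch\colon\hat e^0(X)\to\prod_{n\in N}H^n(X;\A)
\]
followed by reduction modulo $\prod_nH^n(X;\Q)$.

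By Lemma~\ref{U}, the values $\ch_n(u)$ on those $u\in\hat e^0(X)$ whose character vanishes below degree $n$ form an open subgroup $U_n$ of $H^n(X;\A)$. Since $\Q$ is dense in $\A$,
\[
U_n+H^n(X;\Q)=H^n(X;\A)\,.
\]
Given $(a_n)\in\prod_nH^n(X;\A)$, we can thus choose classes $u_5,u_9,\dots$ inductively, so that the character of $u_n$ vanishes below degree $n$ and
\[
\ch_n(u_5+\dots+u_n)\equiv a_n\mod H^n(X;\Q)\,.
\]
The group $\hat e^0(X)$ is the limit of the groups $e^0(X')\otimes\hat\Z$ over the finite skeleta $X'$ of $X$. It is therefore compact, and each $\ch_n$ is continuous. Any accumulation point of the partial sums maps to the residue class of $(a_n)$.

(b) For $A=S$ this follows from the right hand square in \eqref{ladder}. The general case follows from the naturality of $\delta_A$ and $w$ with respect to $S\to A$.
\end{proof}

This proves Theorem~\ref{main3}.

\section{Examples from topological $K$-theory and bordism}

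\subhd{Orientations}\label{orient}
Let $g\to bso$ be a map of connected spectra. If the associated Thom spectrum admits a commutative $S$-algebra map to $A$, then the restriction of $J_A$ to $g$ is null-homotopic; see \cite{Ma77} and \cite{ABGHR14}. By Joachim's theorem \cite{Jo04}, the Atiyah--Bott--Shapiro orientations $MSpin\to ko$ and $MSpin^c\to ku$ are maps of commutative $S$-algebras. Hence $J_{ko}$ and $J_{ku}$ factor through the cofibers of $bspin\to bso$ and $bspin^c\to bso$, that is, through
\[
w_2\colon bso\to\Sigma^2H\F_2\qquad\text{and}\qquad W_3=\beta w_2\colon bso\to\Sigma^3H\Z\,,
\]
respectively. Here $\beta$ is the integral Bockstein. Delooping these classes and pulling back along $\rho$, we get
\[
\lambda\in H^3(K(\Z)_1;\F_2)\qquad\text{and}\qquad\beta\lambda\in H^4(K(\Z)_1;\Z)\,.
\]

\begin{theorem}\label{lifting}
Let $X$ be a CW complex, and let $f\colon X\to K(\Z)_1$ be a map.

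\textup{(a)} The map $f$ lifts to $K(ku)_1$ if and only if $f^*\beta\lambda=0$.

\textup{(b)} The map $f$ lifts to $K(ko)_1$ if and only if $f^*\lambda=0$.
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{section}(b) and Subsection~\ref{orient}, the classifying map $\Oi\delta_{ku}$ factors through $\beta\lambda\colon K(\Z)_1\to K(\Z,4)$. So the condition is sufficient.

By Lemma~\ref{low}(a), $w$ identifies the lowest Postnikov stages of $\Sigma sl_1(ku)$ and $k(\pi_{ku})$, both being $\Sigma^3H\Z$. The composite of $J_{ku}$ with the map to this stage is $W_3$, the classical first obstruction to $K$-orientability. Hence the composite of $\Oi\delta_{ku}$ with the map to the lowest Postnikov stage of its target is $\beta\lambda$. So the condition is necessary.

(b) The proof is the same, with $w_2$ in place of $W_3$.
\end{proof}

\begin{lemma}\label{pontryagin}
For $f$ as above, $f^*\beta\lambda=0$ if and only if $12\,p_1(f)=0$.
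\end{lemma}

\begin{proof}
We first show that $\lambda$ is nonzero on $K_3(\Z)$. The map $wJ\colon\pi_2bso\to K_2(\pi_S)\cong\Z/2$ is an isomorphism, by Lemma~\ref{low}(a). Its composite to $K_2(S)$ factors through $\pi_3bso=0$, by Proposition~\ref{eta}. Hence $\delta_S\colon K_3(\Z)\to K_2(\pi_S)$ is surjective. By Theorem~\ref{section}(b), $\rho$ is nonzero on $\pi_3$, and so is $\lambda$.

Now restrict to the universal cover $BSL_\infty(\Z)^+$ of $K(\Z)_1$. Since $K_3(\Z)$ is finite, $\lambda$ is not the reduction of an integral class there. So $\beta\lambda$ has order exactly two. By Arlettaz \cite{Ar84}, $H^4(BSL_\infty(\Z);\Z)$ is cyclic of order $24$, generated by the second Chern class $c_2=-p_1$ of the standard representation. Thus $\beta\lambda=12\,p_1$ on the universal cover, which proves the lemma for maps that lift to it.

For general $f$, let $g$ be the composite
\[
X\xrightarrow{\det f}B\Sigma_2\to Q(S^0)_0\to K(\Z)_0\,.
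\]
The additive difference $f-g$ lifts to the universal cover. Since $g$ lifts to $K(ku)$, the map $f$ lifts to $K(ku)$ if and only if $f-g$ does. The virtual vector bundle of $g$ is a real line bundle minus $1$, so $p_1(f)$ and $p_1(f-g)$ differ by a class annihilated by $2$. The result follows from the previous case and Theorem~\ref{lifting}(a).
\end{proof}

\begin{corollary}\label{split}
Let $A=ku$ or $ko$.

\textup{(a)} The map $K(A)\to K(\Z)$ has a section after inverting $2$, and $K(A)\langle3\rangle\to K(\Z)\langle3\rangle$ has a section.

\textup{(b)} The map $K_n(A)\to K_n(\Z)$ is split surjective for $n\ne3$. For $n=3$ it is surjective if $A=ku$, and has image of index two if $A=ko$.
\end{corollary}

\begin{proof}
In both cases $\Oi\delta_A$ factors through $\lambda\colon K(\Z)_1\to K(\F_2,3)$. This map becomes null-homotopic after inverting $2$, and also on the $3$-connected cover. That proves (a), and (b) for $n\geq4$. For $n\leq2$ the composite $\pi_nS\to K_n(A)\to K_n(\Z)$ is an isomorphism. For $n=3$, take $X=S^3$ in Theorem~\ref{lifting}.
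\end{proof}

A map of infinite loop spaces that has a section is equivalent, as a map of spaces, to the projection from the product of its base and its fiber. The proof of Theorem~\ref{main1} is now complete.

\begin{theorem}\label{bordism}
\textup{(a)} The map $K(MSO)\to K(\Z)$ has a section. The maps $K(MSp)\to K(\Z)$ and $K(MU)\to K(\Z)$ have sections after inverting $2$.

\textup{(b)} Let $A$ be a connective $S$-algebra with $\pi_0A=\Z$, not necessarily commutative. For $n\geq3$, the cokernel of $K_n(A)\to K_n(\Z)$ is a subquotient of the image of $\pi_{n-2}SO\to\pi_{n-2}S\to\pi_{n-2}A$. In particular, $K_*(MU)\to K_*(\Z)$ is surjective.
\end{theorem}

\begin{proof}
(a) By Subsection~\ref{orient}, $J_{MSO}$ is null-homotopic, while $J_{MSp}$ and $J_{MU}$ are null-homotopic on $bsp$. The map $bsp\to bso$ is an equivalence after inverting $2$. Now apply Theorem~\ref{section}(b).

(b) The cokernel is the image of the connecting homomorphism $K_n(\Z)\to K_{n-1}(\pi_A)$. That homomorphism and $w\colon\pi_{n-2}A\to K_{n-1}(\pi_A)$ are defined and natural without commutativity. By the case $A=S$ of Theorem~\ref{section}(b), the connecting homomorphism factors through $\pi_{n-2}SO\to\pi_{n-2}S\to\pi_{n-2}A$. For $A=MU$ the last group is torsion free, so this composite is zero.
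\end{proof}

\section{Periodic $K$-theory and the transfer}

\subhd{Localization}\label{loc}
Blumberg and Mandell \cite{BM08} established a cofiber sequence
\[
\K(\Z)\xrightarrow{\trf}\K(ku)\to\K(KU)\xrightarrow{\partial}\Sigma\K(\Z)\,,
\]
where the transfer $\trf$ is induced by restriction of scalars. There is a similar fiber sequence $K(\Z)\to K(ko)\to K(KO)$, by \cite{BL14}.

For each finite $ku$-module $P$, multiplication by the Bott element gives a natural cofiber sequence $\Sigma^2P\to P\to H\Z\wedge_{ku}P$. By the additivity theorem, $\trf\circ\pi$ is therefore null-homotopic as a map of spectra. This observation is used in the same way in \cite{DR25}; compare also \cite[Lemma~2.11]{AR12}.

\begin{theorem}\label{periodic}
The maps $\partial\colon K_n(KU)\to K_{n-1}(\Z)$ and $\partial\colon K_n(KO)\to K_{n-1}(\Z)$ are split surjective for all $n\geq1$. After inverting $2$, the maps of spaces $\Omega K(KU)\to K(\Z)$ and $\Omega K(KO)\to K(\Z)$ have sections.
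\end{theorem}

\begin{proof}
A null-homotopy of $\trf\circ\pi$ factors $\pi$ as $K(ku)\to\Omega K(KU)\to K(\Z)$. Corollary~\ref{split} then gives all the claims for $KU$, except for the splitting when $n=4$. In that degree $\partial$ is still surjective. Moreover, $K_4(\Z)=0$ by \cite{Ro00} and $K_4(\pi_{ku})=0$ by Lemma~\ref{low}(b), so $K_4(ku)=0$. Thus $\partial\colon K_4(KU)\to K_3(\Z)$ is an isomorphism.

Since $ku$ is a finite $ko$-module, the transfer to $K(ko)$ factors through the transfer to $K(ku)$. On homotopy fibers we get a map $\Omega K(KU)\to\Omega K(KO)$ over $K(\Z)$, and the real case follows.
\end{proof}

This proves parts (a) and (b) of Theorem~\ref{main2}. For part (c) we detect the transfer in topological Hochschild homology.

\subhd{Topological Hochschild homology}\label{THH}
Fix a prime $p$. Write $H=H\F_p$ and $Z=H\Z_p$, and let $H_*$ denote mod $p$ homology. Let $\ell$ be the $p$-complete Adams summand, with $\ell=ku_2$ for $p=2$. Let $\bar\tau_1$ and $\bar\tau_2$ be the conjugate Milnor generators in degrees $2p-1$ and $2p^2-1$, to be read as $\bar\xi_2$ and $\bar\xi_3$ for $p=2$. These are the only algebra generators of $H_*Z$ in odd degrees up to $2p^2-1$. The subalgebra $H_*\ell$ contains $\bar\tau_2$, and $H_*Z$ is free over it on $1$ and $\bar\tau_1$.

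The circle action on $THH$ induces a derivation $\sigma$ of degree one in homology, with $\sigma^2=0$. By calculations of B\"okstedt and McClure--Staffeldt, given for all primes in \cite[\S5]{AnR05},
\begin{align*}
H_*THH(Z)&=H_*Z\otimes E(\lambda_1)\otimes P(\mu_1)\,,\\
H_*THH(\ell)&=H_*\ell\otimes E(\lambda_1,\lambda_2)\otimes P(\mu_2)\,.
\end{align*}
Here $E$ and $P$ denote exterior and polynomial algebras, $|\lambda_i|=2p^i-1$ and $|\mu_i|=2p^i$. The classes $\lambda_i$ and $\mu_i$ are in the image of $\sigma$, the map induced by $\ell\to Z$ preserves $\lambda_1$, and in $H_*THH(Z)$ we have $\sigma\bar\tau_1=\mu_1$ and $\sigma\bar\tau_2=\mu_1^p$.

Restriction of scalars induces a transfer $T\colon THH(Z)\to THH(\ell)$, which is a map of $THH(\ell)$-modules. Put
\[
D=H\wedge_\ell THH(Z)\,,\qquad R=H\wedge_\ell THH(\ell)=THH(\ell;H)\,,
\]
and let $\bar T=H\wedge_\ell T\colon D\to R$. By freeness over $H_*\ell$,
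\[
\pi_*D=E(\bar\tau_1,\lambda_1)\otimes P(\mu_1)\qquad\text{and}\qquad
\pi_*R=E(\lambda_1,\lambda_2)\otimes P(\mu_2)
\]
are the quotients of the two homology algebras by the ideals generated by the positive-degree part of $H_*\ell$.

\begin{lemma}\label{transfer}
We have $\bar T(\lambda_1\mu_1^{p-1})=0$ and $\bar T(\bar\tau_1\mu_1^{p-1})\neq0$.
\end{lemma}

\begin{proof}
The first class is $\pm\lambda_1\bar T(\mu_1^{p-1})$, and $\pi_{2p^2-2p}R=0$. The two monomials form a basis of $\pi_{2p^2-1}D$, so it remains to show that $\bar T$ is nonzero in that degree.

We use the description of the transfer as a bicategorical trace \cite{CP19}. Let $Z^\vee=F_\ell(Z,\ell)$, viewed as a $Z$-$\ell$-bimodule. For a $Z$-$Z$-bimodule $B$ with a map $B\to H\wedge_\ell Z$ of $\ell$-$Z$-bimodules, there is a composite
\begin{align*}
T_B\colon THH(Z;B)&\to THH(Z;Z^\vee\wedge_\ell B)\to THH(Z;Z^\vee\wedge_\ell H\wedge_\ell Z)\\
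&\simeq THH(\ell;H\wedge_\ell Z\wedge_ZZ^\vee)\to THH(\ell;H)=R\,,
\end{align*}
natural in these data. The first map is coevaluation, the equivalence is cyclic invariance, and the last map is evaluation.

The commutative algebra $H\wedge_\ell Z$ receives two maps from $Z$ that agree on $\ell$, one through each factor. They give two extensions of its $\ell$-$Z$-bimodule structure to a $Z$-$Z$-bimodule structure. Let $B'$ be the one where the left action is through $Z$, and $B''$ the one where it is through $H$. Then $THH(Z;B')=D$ and $T_{B'}=\bar T$. On the other hand, a triangle identity shows that $T_{B''}$ is the cyclic invariance equivalence $THH(Z;H\wedge_\ell Z)\simeq THH(\ell;Z\wedge_ZH)$.

The homotopy of $H\wedge_\ell Z$ is $\F_p$ in degrees $0$ and $2p-1$, and zero otherwise. The connected covers of $B'$ and $B''$ thus have a single homotopy group. Both are equivalent to $B=\Sigma^{2p-1}H$ as $Z$-$Z$-bimodules, compatibly with their identification as $\ell$-$Z$-bimodules. Using $B'$, we see that $T_B$ factors through $\bar T$. Using $B''$, we get a cofiber sequence
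\[
\Sigma^{2p-1}V\xrightarrow{T_B}R\to V\,,
\]
where $V=THH(Z;H)$ and $\pi_*V=E(\lambda_1)\otimes P(\mu_1)$. Since $\pi_{2p^2-2p+1}V=0$, the map $\pi_{2p^2}R\to\pi_{2p^2}V$ is injective. Both groups have order $p$, so it is surjective. Hence $T_B$ is injective on $\pi_{2p^2-1}\Sigma^{2p-1}V\cong\F_p$, and $\bar T$ is nonzero in degree $2p^2-1$.
\end{proof}

\begin{theorem}\label{essential}
For every prime $p$, the transfer $\K(\Z)\to\K(ku)$ induces a nonzero map on $H_{2p^2-1}(-;\F_p)$. Hence neither $\pi\colon\K(ku)\to\K(\Z)$ nor $\partial\colon\K(KU)\to\Sigma\K(\Z)$ has a section as a map of spectra, after localization or completion at $p$.
\end{theorem}

\begin{proof}
Let $\epsilon\in H^0(\K(\Z);\F_p)$ be the rank class. We claim that the Milnor operation $Q_2$ is nonzero on $\epsilon$. For odd $p$, the spectrum $j$ is a summand of $\K(\Z)_p$, and is the fiber of a map $\ell\to\Sigma^{2p-2}\ell$. The operation $Q_2$ is nonzero on the generator of $H^0(\ell;\F_p)$, and $H^{2p^2-1}(\Sigma^{2p-2}\ell;\F_p)=0$, so the claim follows. For $p=2$ we argue in the same way with the fiber sequence $\K(\Z)\to ko\to bsu$ of Subsection~\ref{JK}, using that $\bar\xi_3\in H_*ko$ and $H^7(bsu;\F_2)=0$.

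Choose $x\in H_{2p^2-1}\K(\Z)$ with $\langle Q_2\epsilon,x\rangle\neq0$, and let $x'\in H_*THH(Z)$ be its image under the trace map. Let $I$ be the ideal generated by $\lambda_1$ and the positive-degree part of $H_*Z$. For degree reasons,
\[
x'\equiv a_1\bar\tau_2+a_2\bar\tau_1\mu_1^{p-1}+a_3\lambda_1\mu_1^{p-1}\mod I^2
\]
for some $a_1,a_2,a_3\in\F_p$. The augmentation $THH(Z)\to Z$ annihilates $\lambda_1$ and $\mu_1$, and $Q_2$ is primitive, so $a_1=\pm\langle Q_2\epsilon,x\rangle\neq0$. The trace map factors through the homotopy fixed points of the circle action, so $\sigma x'=0$. Since $\sigma(I^2)\subset I$, reduction modulo $I$ gives $(a_1+a_2)\mu_1^p=0$. Therefore $a_2\neq0$.

In $\pi_*D$ the class $\bar\tau_2$ vanishes, and the image of $I^2$ lies in even degrees. So $x'$ maps to $a_2\bar\tau_1\mu_1^{p-1}+a_3\lambda_1\mu_1^{p-1}$, and $T_*x'\neq0$ by Lemma~\ref{transfer}. By naturality of the trace map for exact functors, $T_*x'$ is the image of $\trf_*x$ under
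\[
\K(ku)\to\K(ku_p)\to\K(\ell)\to THH(\ell)\,,
\]
where the middle map is restriction of scalars. Hence $\trf_*x\neq0$.

A section of $\partial$ would make $\trf$ null-homotopic. So would a section of $\pi$, by Subsection~\ref{loc}.
\end{proof}

\begin{remark}
Theorem~\ref{periodic} splits the localization sequence on homotopy groups, and Theorem~\ref{essential} shows that it does not split as spectra. Two intermediate questions remain open. We do not know whether $K(KU)\to BK(\Z)$ has a section as a map of spaces before looping, even after inverting $2$. Nor do we know whether the inversion of $2$ is necessary in Theorem~\ref{main2}(b).
\end{remark}

\end{document}
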